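\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\mathbb{P}_F}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{{\bf SPLICE}: Sparse Walsh-Hadamard Transform of Arbitrary Signals\\ with Optimal Sample and Time Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to recover the $K$ largest Walsh-Hadamard coefficients of a length-$N$ signal from few samples. The SPRIGHT algorithm of Li, Bradley, Pawar and Ramchandran uses $O(K\log N)$ samples and $O(K\log^2N)$ operations, provided that the support is uniformly random, the coefficients are $\pm\rho$, and the noise is Gaussian at a constant signal-to-noise ratio (SNR). For arbitrary signals, the recent algorithm of Cheraghchi and Lyu gives a coefficient-wise ($\ell_\infty/\ell_2$) guarantee in sub-linear time. It takes $O(K\log K\log N)$ samples and must be given the noise level.

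We show that $O(K\log N)$ non-adaptive samples suffice for the $\ell_\infty/\ell_2$ guarantee, for every signal and every $K$, with no side information and with $o(K\log^2N)$ operations. At bounded SNR our algorithm, {\it {\bf S}parse {\bf P}rojections {\bf LI}nked by {\bf C}odes and {\bf E}xpanders} ({\bf SPLICE}), runs in $O(K\log N)$ word operations. Both $O(K\log N)$ bounds are optimal for $K\le N/\log N$. The failure probability is any fixed power of $1/\log K$, or any fixed power of $1/K$ at an additional cost of $O(K\log K\log\log K)$ samples.
\end{abstract}

\section{Introduction}
The Walsh-Hadamard Transform (WHT) is the Fourier transform of the Boolean cube. Finding its large coefficients from few samples is the task behind the Goldreich-Levin theorem \cite{GL} and the learning of decision trees \cite{KM} and sparse set functions \cite{AZKK}. The classic fast WHT reads all $N$ samples and takes $O(N\log N)$ operations. When only $K\ll N$ coefficients matter, one would like both costs to be close to $K\log N$, the number of bits needed to write down their positions.

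\subsection{Motivation and Contributions}
Li, Bradley, Pawar and Ramchandran \cite{SPRIGHT} reached this sample cost in the presence of noise with their SPRIGHT framework. Their theorem concerns a random ensemble of signals, and its run-time exceeds its sample cost by a factor of $\log N$. Later algorithms handle arbitrary signals but take more samples \cite{AZKK,NSW,CL}. This leaves two questions. Is the random ensemble needed for the $O(K\log N)$ sample cost? Can the run-time be brought down to the sample cost?

We show that the ensemble is not needed: $O(K\log N)$ samples estimate every coefficient of every signal to within the noise level. We also show that, at bounded SNR, the estimate can be computed with a constant number of word operations per sample. In particular, the run-time in the setting of \cite{SPRIGHT} drops from $O(K\log^2N)$ to $O(K\log N)$, for any support.

\subsection{Notation and Organization}
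Let $N=2^n$. Samples and coefficients are indexed by $\GF^n$, and $\ip{\cdot}{\cdot}$ is the inner product over $\GF$. Logarithms are binary. We write $X_{-K}$ for the vector $X$ with its $K$ largest entries in magnitude set to zero.

Section \ref{sec:main} states the problem and the results, and Section \ref{sec:example} explains the main idea on an example. Section \ref{sec:framework} presents the framework and Section \ref{sec:detection} its bin detection routines. Section \ref{sec:apps} gives applications. The proofs are in the appendices.

\section{Problem Setup and Main Results}\label{sec:main}
We normalize the WHT of $x\in\mathbb{R}^N$ by
\[
X[k]=\frac1N\sum_{m\in\GF^n}(-1)^{\ip{k}{m}}x[m],\qquad x[m]=\sum_{k\in\GF^n}(-1)^{\ip{k}{m}}X[k],
\]
so that $\|X\|_2^2$ is the mean of $x[m]^2$.

\subsection{Problem Setup}
The signal $x$ is arbitrary, and any noise is regarded as part of it. Given $K$ and a precision parameter $\eta\in[0,1]$, we seek $\widehat X$ with $O(K)$ non-zero entries such that
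\begin{equation}\label{eq:goal}
\|\widehat X-X\|_\infty\le\mu,\qquad\text{where}\quad \mu^2=\frac{\|X_{-K}\|_2^2+\eta^2\|X\|_2^2}{K}.
\end{equation}
The algorithm is not told $\mu$. For $\eta=0$ this is the $\ell_\infty/\ell_2$ guarantee. At bounded SNR, that is when $\|X\|_2=O(\|X_{-K}\|_2)$, a constant $\eta$ changes $\mu$ only by a constant factor.

We use two cost models, each with an overhead factor $\kappa$. Here $\theta<1$ is the absolute constant of Fact \ref{fact:network} in Appendix \ref{app:wht}.
\begin{itemize}
\item {\it Word model.} The machine is a RAM with $\Theta(n)$-bit words, the usual arithmetic and bitwise instructions, and random words. Samples are $O(n)$-bit integers and $2^{-O(n)}\le\eta\le1$. We put
\[
\kappa=1+\frac{(\log K)^\theta\log(1/\eta)}{\log N}.
\]
Thus $\kappa=O(1)$ for constant $\eta$, and even for $\eta\ge2^{-(\log N)^{1-\theta}}$.
\item {\it Exact model.} Samples are real, and real arithmetic and comparisons also have unit cost. We put $\eta=0$ and $\kappa=(\log K)^\theta$.
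\end{itemize}
We do not count a signal-independent set-up of expected time $\mathrm{poly}(\log N)$, which builds codes and draws binary matrices. It is negligible when $K=N^{\delta}$ with $\delta>0$ fixed.

\subsection{Main Result}
Let $M$ be the number of samples, $T$ the run-time, and $\Pf$ the probability that \eqref{eq:goal} fails for a fixed signal.

\begin{thm}\label{thm:main}
Fix $c\ge1$. For every $2\le K\le N$ and every signal, in either model, the {\bf SPLICE} framework achieves \eqref{eq:goal} from non-adaptive samples with either of the following options:
\begin{itemize}
\item the {\bf Sample Optimal (SO)} algorithm, with
\[
M=O(K\log N),\qquad T=O(\kappa K\log N),\qquad \Pf\le\min\{1/10,(\log K)^{-c}\};
\]
\item the {\bf High Probability (HP)} algorithm, with $M=O(M')$, $T=O(\kappa M')$ and $\Pf\le\min\{1/10,K^{-c}\}$, where $M'=K\log N+K\log K\log\log K$.
\end{itemize}
\end{thm}
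\begin{proof} See Appendix \ref{app:main}. \end{proof}

\begin{thm}\label{thm:lower}
Let $64\le K\le N$ and $\eta\in[0,1]$. Any algorithm, adaptive or not, that achieves \eqref{eq:goal} with probability $2/3$ for every $x\in\{\pm1\}^N$ reads $\Omega(\min\{N,K\log N\})$ samples.
\end{thm}
\begin{proof} See Appendix \ref{app:lower}. \end{proof}

There are only $N$ distinct samples, so the SO algorithm is sample-optimal over this whole range. When $\kappa=O(1)$ and $K\le N/\log N$, its run-time is optimal too. The next corollary is the setting of \cite[Theorem 1]{SPRIGHT} without the assumption of random support.

\begin{cor}\label{cor:spright}
Let $X$ have $K=o(N/\log N)$ non-zero entries $\pm\rho$ at arbitrary positions, with $\rho$ known. Let the samples carry i.i.d.\ $\mathcal N(0,\sigma^2)$ noise, with $\mathsf{SNR}=K\rho^2/\sigma^2$ constant, and be read to the nearest multiple of $\rho/8$. Then $X$ is recovered exactly from $O(K\log N)$ samples in $O(K\log N)$ word operations, except with probability $(\log K)^{-c}+O(1/N)$.
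\end{cor}
\begin{proof} See Appendix \ref{app:lower}. \end{proof}

\begin{rmk}
The exponent $\theta<1$ comes from a recent algorithm for dense transforms \cite{OAI}, whose constants are enormous. Nothing else depends on that result. With the classic fast WHT, the SO algorithm has the same $M$ and $\Pf$, and it runs in time $O(K\log K\log N)$ in the exact model and $O(K\log N+K\log K\log\frac{\log K}{\eta})$ in the word model.
\end{rmk}

\begin{rmk}
The HP algorithm has optimal costs and polynomially small failure probability when $\log K\log\log K=O(\log N)$ and $\kappa=O(1)$. For larger $K$ we do not obtain both at once. In particular, the analysis in \cite{SPRIGHT} gives failure probability $O(1/K)$ over its ensemble, which we match only with the HP algorithm.
\end{rmk}

\subsection{Related Work}
SparseFHT \cite{SHV} and SPRIGHT \cite{SPRIGHT} use aliasing and peeling under a random support. For arbitrary signals on the cube, Cheraghchi and Indyk \cite{CI} gave a deterministic $\ell_1/\ell_1$ algorithm, and Amrollahi et al.\ \cite{AZKK} gave an $\ell_2/\ell_2$ algorithm. The stronger $\ell_\infty/\ell_2$ guarantee was obtained by Nakos, Song and Wang \cite{NSW} in time near-linear in $N$, and by Cheraghchi and Lyu \cite{CL} in sub-linear time. The last two results also cover groups other than the cube, which ours do not. For the one-dimensional Fourier transform, the bounds of $O(K\log N)$ samples \cite{IK,Kap} and $O(K\log^2N)$ time \cite{HIKP} rely on filters whose cost grows exponentially with the dimension. Table \ref{tab} compares the closest results.

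\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
 & Samples & Time & Guarantee\\
\midrule
\cite{SPRIGHT} & $K\log N$ & $K\log^2N$ & random ensemble, constant SNR\\
\cite{AZKK} & $K\log N(\log\log N)^2$ & sub-linear & $\ell_2/\ell_2$\\
\cite{NSW} & $K\log K\log N$ & $N\log^3N\log K$ & $\ell_\infty/\ell_2$, tail norm supplied\\
\cite{CL} & $K\log K\log N$ & $K^{7/2}\,\mathrm{poly}(\log N)$ & $\ell_\infty/\ell_2$, tail norm supplied\\
SO, exact model & $K\log N$ & $K(\log K)^\theta\log N$ & $\ell_\infty/\ell_2$\\
SO, word model & $K\log N$ & $K\log N$ & \eqref{eq:goal} with constant $\eta$\\
\bottomrule
\end{tabular}
\caption{Costs up to constant factors. The sample bound for \cite{AZKK} is as stated in \cite{CL}.}\label{tab}
\end{table}

We build on several known ideas. Median estimates are from CountSketch \cite{CCF}, and coded offsets are from \cite{SPRIGHT} and, for general sketches, \cite{GLPS}. Linking pieces of an index along an expander is due to Gilbert et al.\ \cite{GLPS2} and Larsen et al.\ \cite{LNNT}, and the latter also split the input into small sub-problems. That splitting uses highly independent hashing, whereas subsampling offers only linear hashing. We control linear hashing with the potential function of Jaber, Kumar and Zuckerman \cite{JKZ}; Dhar and Dvir \cite{DD} proved an unweighted counterpart of our Proposition \ref{prop:slices}. In place of the spectral clustering of \cite{LNNT} we give a search guided by conflicts, which needs no noise level and takes constant time per sample. Finally, \cite{OAI} works in exact arithmetic and credits its network to a companion paper on integer multiplication. We prove the rounding bounds that we need.

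\section{Main Idea: A Simple Example}\label{sec:example}
Subsampling on a coset of a subspace hashes the spectrum linearly into bins. With $O(K)$ bins and an arbitrary tail, a given coefficient may be drowned in a given hash with constant probability. We therefore use about $\log K$ hashes to catch all $K$ coefficients. Reading a whole index from each hash would cost $K\log K\log N$ samples. To stay within $K\log N$, each hash may reveal only a few bits of an index, and the pieces must be matched afterwards.

\begin{example}
Let $n=6$, and let the large coefficients be at $010011$ and $110101$. One view reports bits 1--4 as the unordered list $\{0100,1101\}$. Another reports bits 3--6 as $\{0011,0101\}$. The shared bits 3--4 act as a label: $0100$ links to $0011$ and $1101$ links to $0101$, which gives both indices.

If the second index were $110001$, all four entries would carry the label $00$. One connected group would then hold two entries of the same view. We call this a {\it conflict}. The decoder can see it without knowing the answer.
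\end{example}

We first cut the spectrum into {\it slices} with $\mathrm{poly}(\log K)$ large coefficients each, so that labels of $O(\log\log K)$ bits suffice. Views are linked along an expander, so that a few missing entries do no harm. Wrong links that merge entries of one view show up as conflicts, and the decoder spends extra effort only on the slices where this happens.

For the run-time, note that at bounded SNR each bin value is needed only to low precision. With unbiased rounding, $O(\log\log K)$ bits per value suffice throughout a transform, so many transforms fit side by side in one word.

\section{The SPLICE Framework: General Architecture and Algorithm}\label{sec:framework}
We assume that $K$ is a power of two exceeding a large constant that depends on $c$. Raising $K$ only lowers $\mu$, and if $N$ is below that constant we read the whole signal. The analysis uses only that $K\mu^2\ge\|X_{-K}\|_2^2+\eta^2\|X\|_2^2$. So we may assume $\mu>0$, the case $\mu=0$ following by a limit.

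Give each index the {\it weight}
\[
\omega(k)=\min\{1,X[k]^2/\mu^2\}.
\]
The total weight is at most $2K$. Call $k$ {\it heavy} if $|X[k]|\ge\mu$, so that $\omega(k)=1$. It suffices to list $O(K)$ indices that include all heavy ones, and to estimate their coefficients to within $\mu$. We use two standard tools.

\begin{fact}[\cite{Spi}]\label{fact:code}
There is $\gamma\in(0,1/2]$ such that for every $r$ one can construct, in time $\mathrm{poly}(r)$, a linear code $\GF^r\to\GF^P$ with $r\le P=O(r)$ whose decoder corrects any $\gamma P$ errors in time $O(r)$.
\end{fact}

\begin{fact}[\cite{GG}]\label{fact:expander}
There are constants $d_0$ and $\gamma'>0$ such that for every perfect square $V$ there is an explicit connected graph $\cG$ on $V$ vertices, of degree at most $d_0$, in which deleting at most $\gamma'V$ vertices leaves a component with at least $(1-\gamma/2)V$ vertices.
\end{fact}

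Fact \ref{fact:expander} is the usual consequence of constant edge expansion: after $s$ deletions, any union of components with at most $V/2$ vertices has only $O(s)$ vertices. We fix a power of two $\eps$ with $(384\eps)^\gamma\le1/4$.

\subsection{Observation Generator: Subsampling and Aliasing}
A linear map $S:\GF^n\to\GF^{b_0}$ cuts the indices into {\it slices} $S^{-1}(j)$. Along with $S$ we fix a power of two $W$ with $K\le2^{b_0}W\le4K$, and we call $S$ {\it balanced} if every slice has weight at most $W$. Put
\[
2^{b_1}=W/\eps,\qquad B=2^{b_0+b_1}=\Theta(K),\qquad L=2W/\eps .
\]

\begin{defi}[Observation set]
Let $H:\GF^n\to\GF^{b_1}$ be linear and $d\in\GF^n$. The observation set $(H,d)$ consists of the $B$ samples $x[S^Ty+H^Tz+d]$, for $y\in\GF^{b_0}$ and $z\in\GF^{b_1}$. By orthogonality of characters, their $B$-point WHT is
\begin{equation}\label{eq:bins}
U[j,i]=\sum_{k:\ Sk=j,\ Hk=i}X[k](-1)^{\ip dk}.
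\end{equation}
\end{defi}

All observation sets are drawn in advance and serve all slices at once.

\begin{prop}[Fast observation generator]\label{prop:wht}
Any $R\ge n$ observation sets can be transformed in time $O(\kappa RK)$. Each result $\widetilde U$ depends only on its own samples and its own independent random bits. For fixed $S,H,j,i$ and uniform $d$,
\[
\E\big(\widetilde U[j,i]-U[j,i]\big)^2\le\eps\mu^2 .
\]
\end{prop}
\begin{proof} See Appendix \ref{app:wht}. \end{proof}

\subsection{Reconstruction Engine: Linking Decoder}
For a linear map $\pi$ on $\GF^n$, we call $\pi k$ the {\it name} of $k$. The decoder uses four routines, which are specified in Section \ref{sec:detection}. Each runs in every slice and uses fresh observation sets.
\begin{itemize}
\item {\sc Locate}$(\pi)$ returns at most $L$ names, meant to include those of the heavy indices.
\item {\sc Score} estimates the magnitude of the coefficient behind a name.
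\item {\sc Extend}$(\pi,\pi')$ converts the name $\pi k$ of a heavy index into $\pi'k$.
\item {\sc Estimate} estimates $X[k]$ for a given $k$.
\end{itemize}

\begin{alg}[HP-SPLICE]
Use a single slice, with $b_0=0$ and $W=2K$. Run {\sc Locate} with the identity map, and then run {\sc Estimate} on the resulting list.
\end{alg}

The SO algorithm uses $V$ {\it views}, one for each vertex of $\cG$. Here $V$ is the least perfect square with $\gamma'V\log(V+1)\ge2\log K$, so that $V=\Theta(\log K/\log\log K)$. Draw a uniformly random linear map $Q:\GF^n\to\GF^{3\log K}$. Encode $Qk$ by Fact \ref{fact:code}, and cut the codeword into $V$ blocks of nearly equal length. For each edge $e$ of $\cG$, draw an independent uniformly random linear {\it label} map $R_e:\GF^n\to\GF^r$. The name $\pi_uk$ of $k$ in view $u$ consists of the $u$-th block and the labels $R_ek$ of all edges $e$ at $u$.

Suppose that each view has a list of scored names for slice $j$. An {\it entry} is a view together with a name in its list. Two entries are adjacent if they contain the same value of the same label $R_e$. For a set $\cD$ of discarded views and $t\ge0$, let $\Gamma_j(\cD,t)$ be the graph on the entries that have view outside $\cD$ and score greater than $t$. A {\it conflict} is a component containing two entries of one view. The {\it level} $\lambda_j(\cD)$ is the least $t\ge0$ for which $\Gamma_j(\cD,t)$ has no conflict.

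\begin{alg}[SO-SPLICE]\label{alg:so}
Draw $S$ as in Proposition \ref{prop:slices} below.
\begin{enumerate}
\item For each view $u$, run {\sc Locate}$(\pi_u)$ and {\sc Score} the resulting names.
\item Order the sets of at most $\gamma'V/2$ views by size. In every slice, start with $\cD_j=\emptyset$. Repeat $2^{b_0}$ times: among the slices with an untried set, pick one of largest level $\lambda_j(\cD_j)$, try its next set, and make that set $\cD_j$ if its level is smaller.
\item For each component of $\Gamma_j(\cD_j,\lambda_j(\cD_j))$ with more than $V/2$ entries, concatenate its blocks, fill in missing blocks with zeros, and decode. This gives a list of $Q$-names for slice $j$.
\item Run {\sc Extend} from $Q$ to the identity map, and then run {\sc Estimate}.
\end{enumerate}
\end{alg}

\subsection{Subsampling Design and Algorithm Guarantees}
Let $\delta=(\log K)^{-c}/7$ from now on.

\begin{prop}[Balanced slices]\label{prop:slices}
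There is a power of two $\Lambda=\Theta(\delta^{-3}\log^3K)$ with the following property. If $2^{b_0}=K/\Lambda$ and $W=4\Lambda$, then a uniformly random linear surjection $S:\GF^n\to\GF^{b_0}$ is balanced with probability at least $1-3\delta$.
\end{prop}
\begin{proof} See Appendix \ref{app:slices}. \end{proof}

\begin{thm}[Linking decoder performance]\label{thm:link}
Fix any $Q$, and any balanced $S$ with the parameters of Proposition \ref{prop:slices}. With suitable parameters, steps 1--3 of Algorithm \ref{alg:so} use $O(\log K)$ observation sets and $O(\kappa K\log K)$ further time, and return at most $2L$ names per slice. With probability at least $1-\delta$, every heavy $k$ has $Qk$ in the list of its slice.
\end{thm}
\begin{proof} See Appendix \ref{app:link}. \end{proof}

\section{Robust Bin Detection}\label{sec:detection}
Fix a balanced $S$, a slice $j$ and a name map $\pi$. The {\it cell} of a name $\nu$ is $\{k:Sk=j,\ \pi k=\nu\}$. Its {\it leader} $k_\nu$ is an element with the largest $|X[k]|$; for an empty cell we read $X[k_\nu]$ as $0$. The name is {\it clean} if its cell, without the leader, has weight at most $\eps$. For a heavy $k$, let $e_\pi(k)$ be the weight of the other elements of its cell. If $e_\pi(k)\le\eps$, then $k$ is the leader of a clean name.

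\subsection{Scoring and Extending a Name}
Let $A_1,A_2,\dots$ be independent uniformly random matrices with $b_1$ rows, and let $d_1,d_2,\dots$ be independent uniform offsets. Write $Y_t(\nu)$ for the value $\widetilde U[j,A_t\nu]$ of the observation set $(A_t\pi,d_t)$.
\begin{itemize}
\item {\sc Score}, with an odd parameter $P$, returns the median of $|Y_1(\nu)|,\dots,|Y_P(\nu)|$.
\item {\sc Estimate} takes $\pi$ to be the identity and $j=Sk$. It returns the median of $(-1)^{\ip{d_t}k}Y_t(k)$ over $t\le P$.
\item {\sc Prune} scores a list of distinct names and keeps $L$ names of highest score. The scores may first be rounded down to powers of two.
\item {\sc Extend}$(\pi,\pi')$, where $\pi'$ has $r'$ output bits, uses the code of Fact \ref{fact:code}. Bit $t$ of the codeword of $\pi'k$ equals $\ip{c_t}k$ for some fixed vector $c_t$. Guess this bit to be $1$ if $Y_t(\nu)$ and the corresponding value of the observation set $(A_t\pi,d_t+c_t)$ have opposite signs, and $0$ otherwise. Then decode. We may pad $\pi'$ with zeros to increase $r'$.
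\end{itemize}

\begin{prop}\label{prop:basic}
Let the input names be independent of the observation sets of the routine.
\begin{enumerate}
\item[(a)] The score of a clean name $\nu$ is within $\mu/4$ of $|X[k_\nu]|$, except with probability $2^{-P}$. Likewise, {\sc Estimate} is within $\mu/4$ of $X[k]$, except with probability $2^{-P}$.
\item[(b)] Let $k$ be heavy with $e_\pi(k)\le\eps$. If $\pi k$ lies in a list of $I$ names, then {\sc Prune} keeps it, except with probability $2^{-P}(1+\eps I/W)$.
\item[(c)] For such a $k$, {\sc Extend} maps $\pi k$ to $\pi'k$, except with probability $2^{-r'}$. It uses $O(r')$ observation sets.
\end{enumerate}
\end{prop}
\begin{proof} See Appendix \ref{app:detection}. \end{proof}

\subsection{Locating Names by Doubling}
Let $16\le a\le\ell=O(\log K)$ be powers of two. For a map $\pi$ with $b_1+\ell$ output bits, define {\sc Search}$(\pi,\ell)$ as follows.
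\begin{enumerate}
\item If $\ell=a$, form the list of all $2^{b_1+a}$ names.
\item If $\ell>a$, do the following twice, independently. Draw a uniformly random invertible matrix of order $b_1+\ell$. Let $Z$ be its first $b_1+\ell/2$ rows and $Z'$ the rest. Run {\sc Search}$(Z\pi,\ell/2)$ and then {\sc Extend}$(Z\pi,Z'\pi)$, and invert the matrix to obtain $\pi$-names. Take the union of the two lists.
\item {\sc Prune} the list with $P=2\ell+1$.
\end{enumerate}
{\sc Locate}$(\pi')$ draws a uniformly random linear map $\pi$ with $b_1+\ell$ output bits and runs {\sc Search}$(\pi,\ell)$. It then runs {\sc Extend}$(\pi,\pi')$, with $\pi'$ padded to at least $\ell$ bits, and removes duplicates.

\begin{prop}\label{prop:locate}
If $\pi'$ has $r'$ output bits, {\sc Locate}$(\pi')$ uses $R=O(\ell+\ell\log(\ell/a)+r')$ observation sets and $O(KR+2^aK\ell)$ further time. The term $2^aK\ell$ comes only from the base cases. Each heavy $k$ has $\pi'k$ in the list of its slice, except with probability $2^{-\ell/4}$.
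\end{prop}
\begin{proof} See Appendix \ref{app:detection}. \end{proof}

\section{Applications}\label{sec:apps}
\begin{example}[Goldreich-Levin]
Let $x\in\{\pm1\}^N$ and $\tau\in(0,1)$. Take $\eta=1$ and $K=\lceil32/\tau^2\rceil$, so that $\mu\le\tau/4$, and keep the indices with $|\widehat X[k]|\ge3\tau/4$. (If $K>N$, compute the full WHT.) The list contains every $k$ with $|X[k]|\ge\tau$ and none with $|X[k]|<\tau/2$. It costs $O(n/\tau^2)$ queries and $O(n/\tau^2)$ word operations. For comparison, the version of Levin's algorithm in \cite{BJT} makes $O((n/\tau^2)\log(n/\tau))$ queries at constant failure probability.
\end{example}

\begin{example}[Approximately sparse set functions]
Take $\eta=0$, run the SO algorithm with sparsity $K/\xi$ for some $\xi\in(0,1)$, and keep the $2K$ largest estimates. By the standard reduction \cite[Section 3]{PW}, the squared $\ell_2$ error is at most $(1+O(\xi))\|X_{-K}\|_2^2$. The sample cost is $O((K/\xi)\log N)$.
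\end{example}

\section{Conclusions}
The $\ell_\infty/\ell_2$ sparse WHT has sample complexity $\Theta(\min\{N,K\log N\})$, and this is attained in nearly linear time with no assumption on the signal. At bounded SNR, $O(K\log N)$ word operations suffice. The results are asymptotic, and we have not optimized the constants. It remains open whether the same costs allow polynomially small failure probability when $K=N^{\Omega(1)}$, and whether linear time is possible at unbounded SNR.

\appendix
\section*{Appendices}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
In both algorithms, {\sc Estimate} is applied to $O(K)$ indices. Choose its parameter $P=O(\log K)$ so that, by Proposition \ref{prop:basic}(a), all estimates are within $\mu/4$ except with probability $K^{-c}/2$. This takes time $O(Kn)$, as shown in Appendix \ref{app:impl}. Set $\widehat X$ to zero outside the list. Then \eqref{eq:goal} holds provided that the list contains all heavy indices, of which there are at most $2K$.

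{\it HP algorithm.} The single slice is balanced. Take $a=16$, and let $\ell$ be the least power of two with $\ell\ge4(c+2)\log K$. By Proposition \ref{prop:locate}, some heavy index is missed with probability at most $2K\cdot K^{-c-2}\le K^{-c}/2$. There are $O(n+\log K\log\log K)$ observation sets, each with $O(K)$ samples. Propositions \ref{prop:wht} and \ref{prop:locate} give the run-time.

{\it SO algorithm.} In step 4, pad the identity map to $3n$ bits. The algorithm can fail only in the following ways.
\begin{itemize}
\item $S$ is not balanced. This has probability at most $3\delta$.
\item Some heavy $k$ has $e_Q(k)>\eps$. For balanced $S$ we have $\E\,e_Q(k)\le W/K^3$, so this has probability at most $2K\cdot W/(\eps K^3)\le\delta$.
\item Steps 1--3 miss the name $Qk$ of a heavy $k$. By Theorem \ref{thm:link}, this has probability at most $\delta$.
\item {\sc Extend} fails on a heavy $k$ with $e_Q(k)\le\eps$. This has probability at most $2KN^{-3}\le\delta$.
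\item An estimate is inaccurate. This has probability at most $K^{-c}/2\le\delta$.
\end{itemize}
The total is $7\delta=(\log K)^{-c}$. Steps 1--3 use $O(\log K)$ observation sets and step 4 uses $O(n)$, so $M=O(Kn)$. The transforms take time $O(\kappa Kn)$, steps 1--3 take $O(\kappa K\log K)$, and step 4 takes $O(Kn)$.

In both cases $\Pf\le1/10$, because $K$ exceeds a large constant. \qed

\section{Proof of Proposition \ref{prop:slices}: Balanced Slices}\label{app:slices}
The {\it load} of a point under a map is the total weight of its preimage. The first lemma adapts the potential argument of \cite{JKZ} to weights.

\begin{lem}\label{lem:crude}
Let weights in $[0,1]$ on $\GF^n$ have total at most $\Omega$, where $\Omega>0$. Let $1\le b\le n$. With probability at least $1-\delta$, every load of a uniformly random linear surjection onto $\GF^b$ is at most $b\max\{1,8\Omega/(\delta2^b)\}$.
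\end{lem}
\begin{proof}
Write the map as a composition of independent uniform surjections $\GF^i\to\GF^{i-1}$, for $i=n,\dots,b+1$. Each merges $y$ with $y+v$, for a uniform non-zero $v$. Let $F_i$ be the loads on $\GF^i$, and put
\[
\alpha=\min\{1,\delta2^b/(8\Omega)\},\qquad g_i=e^{\alpha F_i}-1,\qquad\Psi_i=\sum_yg_i(y).
\]
Then $\Psi_n\le\Psi^*:=2\alpha\Omega$. Moreover $\Psi_{i-1}=\Psi_i+\frac12\sum_yg_i(y)g_i(y+v)$. The increment is non-negative, and its conditional mean is at most $\Psi_i^2/(2(2^i-1))\le\Psi_i^2/2^i$.

Stop the process when $\Psi$ first exceeds $2\Psi^*$. The expected total increase is at most $\sum_{i>b}4(\Psi^*)^2/2^i\le4(\Psi^*)^2/2^b$. By Markov's inequality, $\Psi_b>2\Psi^*$ has probability at most $4\Psi^*/2^b\le\delta$. Otherwise every final load $F$ satisfies $e^{\alpha F}\le1+4\alpha\Omega\le1+2^{b-1}\le e^b$, so $F\le b/\alpha$.
\end{proof}

Let $\Lambda_1$ and $\Lambda_2$ be the least powers of two with $\Lambda_1\ge8\delta^{-2}\log K$ and $\Lambda_2\ge16\delta^{-1}\log^2K$. Put $\Lambda=\Lambda_1\Lambda_2$. Write $S=S_2S_1$ with independent uniform surjections, where the range of $S_1$ has $K/\Lambda_1$ points. Let $F$ be the loads of $S_1$, and let $\bar F\le2\Lambda_1$ be their average.

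Two distinct indices collide under $S_1$ with probability at most $\Lambda_1/K$. Hence
\[
\E\sum_y(F(y)-\bar F)^2\le\sum_k\omega(k)^2\le2K .
\]
Define the excess $G=\max\{F-3\Lambda_1,0\}$. Since $t-\Lambda_1\le t^2/(4\Lambda_1)$ for all $t$, we have $G\le(F-\bar F)^2/(4\Lambda_1)$. By Markov's inequality and Lemma \ref{lem:crude}, with probability at least $1-2\delta$,
\[
\sum_yG(y)\le\frac{K}{\delta\Lambda_1}\qquad\text{and}\qquad\max_yG(y)\le G^*:=\frac{16\Lambda_1\log K}{\delta}.
\]
Fix such an $S_1$, and apply Lemma \ref{lem:crude} to $S_2$ with the weights $G/G^*$. With probability at least $1-\delta$, the excess in every slice is at most $\log K\cdot\max\{G^*,8\Lambda_2/\delta^2\}\le\Lambda$. A slice merges $\Lambda_2$ points, so its remaining weight is at most $3\Lambda_1\Lambda_2=3\Lambda$. \qed

\section{Proofs for Robust Bin Detection}\label{app:detection}

\subsection{Proof of Proposition \ref{prop:basic}}
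\begin{lem}\label{lem:one}
For a clean name $\nu$, we have $|Y_t(\nu)-X[k_\nu](-1)^{\ip{d_t}{k_\nu}}|\le\mu/4$, except with probability $p:=192\eps$.
\end{lem}
\begin{proof}
Let $O$ be the set of indices other than $k_\nu$ in the bin $(j,A_t\nu)$. Those in the cell of $\nu$ weigh at most $\eps$. Every other index of the slice falls in the bin with probability $2^{-b_1}$. Thus $\E\,\omega(O)\le\eps+W2^{-b_1}=2\eps$.

Fix $A_t$. If $\omega(O)<1$, no weight in $O$ is truncated, so $\sum_{k\in O}X[k](-1)^{\ip{d_t}k}$ has second moment $\mu^2\omega(O)$. It therefore exceeds $\mu/8$ in magnitude with probability at most $64\,\omega(O)$. This bound is trivial if $\omega(O)\ge1$. By Proposition \ref{prop:wht}, the rounding error exceeds $\mu/8$ in magnitude with probability at most $64\eps$. The total is at most $128\eps+64\eps$.
\end{proof}

The choice of $\eps$ gives $(2p)^\gamma\le1/4$, $p\le1/16$ and $\sqrt\eps\le1/8$. The events of Lemma \ref{lem:one} are independent for different $t$.

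(a) The median is inaccurate only if at least half of the $P$ values are. This has probability at most $2^Pp^{P/2}\le2^{-P}$.

(b) Fewer than $W/\eps$ names have a cell of weight greater than $\eps$, and $\pi k$ is one of them. Any other name is clean and has $|X[k_\nu]|\le\sqrt\eps\mu\le\mu/8$. By (a), its score exceeds $3\mu/8$ with probability at most $2^{-P}$. By Markov's inequality, fewer than $W/\eps$ of these names do so, except with probability $2^{-P}\eps I/W$. The score of $\pi k$ is at least $3\mu/4$ except with probability $2^{-P}$, and it remains above $3\mu/8$ after rounding. So fewer than $L$ names score as high as $\pi k$.

(c) The offset $d_t+c_t$ is also uniform, so Lemma \ref{lem:one} applies to both values used for bit $t$. If both are accurate, their signs differ exactly when $\ip{c_t}k=1$, because $|X[k]|\ge\mu$. So each bit is wrong with probability at most $2p$, independently. For a code of length $P\ge r'$, more than $\gamma P$ errors occur with probability at most $2^P(2p)^{\gamma P}\le2^{-r'}$. \qed

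\subsection{Proof of Proposition \ref{prop:locate}}
We show by induction on $\ell$ that, for a fixed $\pi$ and a heavy $k$,
\begin{equation}\label{eq:ind}
e_\pi(k)\le\eps2^{-\ell/4}\quad\Longrightarrow\quad\Pr\big(\text{{\sc Search}}(\pi,\ell)\text{ misses }\pi k\big)\le2^{-\ell/4}/8 .
\end{equation}
The list to be pruned has at most $2^\ell W/\eps$ names. By Proposition \ref{prop:basic}(b), {\sc Prune} loses $\pi k$ with probability at most $2^{-\ell}$. This settles the case $\ell=a$.

Let $\ell>a$, so that $\ell\ge32$, and consider one of the two branches. The matrix $Z$ is a uniform surjection, so
\[
\E\big[e_{Z\pi}(k)-e_\pi(k)\big]\le W2^{-b_1-\ell/2}=\eps2^{-\ell/2}.
\]
The difference is non-negative, and it must exceed $\eps2^{-\ell/8}/2$ for $e_{Z\pi}(k)$ to exceed $\eps2^{-\ell/8}$. This has probability at most $2^{1-3\ell/8}$. By induction and Proposition \ref{prop:basic}(c), the branch misses $\pi k$ with probability at most
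\[
2^{1-3\ell/8}+2^{-\ell/8}/8+2^{-\ell/2}\le2^{-\ell/8}/4 .
\]
The branches are independent. The total failure probability is therefore at most $2^{-\ell/4}/16+2^{-\ell}\le2^{-\ell/4}/8$, which proves \eqref{eq:ind}.

In {\sc Locate} we have $\E\,e_\pi(k)\le\eps2^{-\ell}$, so the hypothesis of \eqref{eq:ind} fails with probability at most $2^{-3\ell/4}$. The last extension fails with probability at most $2^{-\ell}$. The sum of the three bounds is at most $2^{-\ell/4}$.

Each of the $1+\log(\ell/a)$ levels of the recursion uses $O(\ell)$ observation sets. Outside the base cases, every list has $O(W)$ names per slice, hence $O(K)$ in all. In a base case there are $O(2^aK)$ names. Each name costs $O(1)$ time per observation set, as explained next. \qed

\subsection{Implementation}\label{app:impl}
Sample addresses are enumerated in Gray-code order, at unit cost each. A linear map on $r$ bits is evaluated in time $O(1+r/\log K)$ by splitting its input into pieces of $\frac12\log K$ bits and using a table of size $O(\sqrt K)$ for each piece. Building the tables costs less than using them.

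The names to which we apply maps have $O(\log K)$ bits, so an evaluation takes time $O(1)$. The exception is {\sc Estimate}, which makes $O(K\log K)$ evaluations on $n$ bits, in total time $O(Kn)$. Medians and the top $L$ scores are found by linear-time selection. Duplicates are removed by a radix sort over all slices together. The decoder of Fact \ref{fact:code} is cut off at its time bound.

\begin{lem}\label{lem:packed}
In the word model, with the slices of Proposition \ref{prop:slices} and $a\le\frac14\log\log K$, a base case of {\sc Search} takes time $O(Ka)$.
\end{lem}
\begin{proof}
Round each $|\widetilde U[j,i]|$ down to a power of two and keep only the exponent, with a special code for zero. This takes $O(\log n)$ bits, and the rounding commutes with medians. A name has $b_1+a=O(\log\log K)$ bits.

Use Batcher's sorting networks to compute the median for each name, and then to sort the pairs (score, name). This takes $W2^a(\log\log K)^{O(1)}$ moves and compare-exchange operations, in a pattern that is the same for all slices. Pack $\lfloor\sqrt{\log K}\rfloor$ slices into one word, which is possible because $\sqrt{\log K}\log n=O(n)$. A compare-exchange on all fields of two words takes time $O(1)$ \cite{AH}. Since $2^a\le(\log K)^{1/4}$, the networks cost $O(K)$ in total. Packing the inputs and unpacking $L$ names per slice costs $O(Ka)$.
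\end{proof}

\section{Proof of Theorem \ref{thm:link}: Linking Decoder Analysis}\label{app:link}

\subsection{Parameters and Good Views}
Put $\beta=\delta/(2(d_0+1)(V+1)^3)$. Choose the least label length $r$, power of two $\ell$, and odd scoring parameter $P$ such that
\[
W^22^{-r}/\eps^2\le\beta,\qquad W2^{-\ell/4}\le\beta/2,\qquad L2^{-P}\le\beta/2 .
\]
All three are $\Theta(\log\log K)$. Let $a$ be the largest power of two that is at most $\frac14\log\log K$, so that $\ell/a=O(1)$.

Say that $R_e$ {\it separates} slice $j$ if all its names are clean in that slice. Suppose that a cell has total weight $\Omega$ and a leader of weight $\omega_1$. Then the sum of $\omega(k)\omega(k')$ over ordered pairs of distinct elements of the cell is at least $\Omega(\Omega-\omega_1)\ge(\Omega-\omega_1)^2$. This exceeds $\eps^2$ if the name is not clean. The expectation of this sum, taken over all cells of the slice, is at most $W^22^{-r}$. So $R_e$ fails to separate the slice with probability at most $\beta$.

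Call view $u$ {\it good} for slice $j$ if the following hold:
\begin{enumerate}
\item[(i)] $R_e$ separates the slice for every edge $e$ at $u$;
\item[(ii)] the list of $u$ contains $\pi_uk$ for every heavy $k$ in the slice;
\item[(iii)] every listed name $\nu$ has a score within $\mu/4$ of $|X[k_\nu]|$.
\end{enumerate}
Under (i) all $\pi_u$-names are clean, because their cells refine those of $R_e$. A slice has at most $W$ heavy indices. So, given the label maps, the event that (i) holds but (ii) or (iii) fails has probability at most $\beta$, by Propositions \ref{prop:locate} and \ref{prop:basic}(a). These events are independent over $u$.

Let $\mathcal B_j$ be the set of views that are not good for slice $j$, and let $s_j=|\mathcal B_j|$. A non-separating edge spoils two views. Hence
\[
\E\,(V+1)^{s_j}\le\big(1+\beta(V+1)^2\big)^{d_0V}\big(1+\beta(V+1)\big)^V\le e^{\delta/2}\le1+\delta .
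\]
By Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:budget}
\sum_j\big((V+1)^{s_j}-1\big)\le2^{b_0}.
\end{equation}
Assume \eqref{eq:budget} from now on. Then $(V+1)^{s_j}\le K$, so $s_j\le\gamma'V/2$ by the choice of $V$. Thus $\mathcal B_j$ is among the sets ordered in step 2.

\subsection{All Levels Fall to $\mu/2$}
We claim that $\lambda_j(\mathcal B_j)\le\mu/2$. By (iii), an entry of a good view with score above $\mu/2$ has a leader with $|X[k_\nu]|>\mu/4$, hence of weight above $1/16>\eps$. By (i), two distinct indices of such weight have different labels on every edge at that view. So adjacent entries of $\Gamma_j(\mathcal B_j,\mu/2)$ have the same leader. An index has only one name in each view, so there is no conflict.

There are at most $(V+1)^{s}$ sets of size at most $s$. Hence slice $j$ has tried $\mathcal B_j$, and has level at most $\mu/2$, once it has been picked $(V+1)^{s_j}-1$ times.

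Suppose that some slice ends step 2 with level above $\mu/2$. Levels never increase, and this slice always had an untried set. So every round picked a slice of level above $\mu/2$. Each slice $j$ was therefore picked at most $(V+1)^{s_j}-1$ times, and the offending slice was picked strictly fewer times than its bound. The $2^{b_0}$ rounds then contradict \eqref{eq:budget}.

\subsection{Decoding and Complexity}
Let $k$ be heavy and lie in slice $j$. Delete from $\cG$ the views in $\cD_j\cup\mathcal B_j$, of which there are at most $\gamma'V$. By Fact \ref{fact:expander}, a connected set $\mathcal C$ of at least $(1-\gamma/2)V$ views remains.

For $u\in\mathcal C$, the name $\pi_uk$ is listed and has score at least $3\mu/4>\lambda_j(\cD_j)$. These entries lie in one component of $\Gamma_j(\cD_j,\lambda_j(\cD_j))$, because neighboring views share a label. That component has no conflict, so its block in view $u$ is correct for every $u\in\mathcal C$. At most $\gamma V/2$ blocks are wrong or missing, and no block is more than twice the average length. So at most a fraction $\gamma$ of the bits are wrong, and the decoder returns $Qk$.

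A slice has at most $VL$ entries, so step 3 returns at most $2L$ names per slice. It takes time $O(\log K)$ per name.

Each name $\pi_uk$ has $O(\log\log K)$ bits. So step 1 uses $O(V\log\log K)=O(\log K)$ observation sets. It takes time $O(K\log K)$ in the word model, by Proposition \ref{prop:locate} and Lemma \ref{lem:packed}. In the exact model, the base cases cost a further factor $2^a\le(\log K)^{1/4}\le\kappa$.

For step 2, sort the entries of each slice once by score and by each label. Represent adjacency by one auxiliary vertex for each label value that occurs. A test for conflicts then takes time $O(VW)$. A level is found by binary search over the scores in time $O(VW\log(VW))=O(W\log K)$. At most $2\cdot2^{b_0}$ levels are computed, and the slices are kept in a heap. The total time is $O(K\log K)$. \qed

\section{Proof of Proposition \ref{prop:wht}: Low-Precision Transforms}\label{app:wht}
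Let $B=2^b$, write $\mathrm i=\sqrt{-1}$, and put
\[
C=\frac12\begin{pmatrix}1+\mathrm i&1-\mathrm i\\1-\mathrm i&1+\mathrm i\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&\mathrm i\end{pmatrix},\qquad\text{so that}\quad
(1-\mathrm i)\,\Sigma C\Sigma=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Thus a WHT reduces, in time $O(B)$, to the unitary map $C^{\otimes b}$. We use the following result, which collects the finite network interface, the indexing lemma and the tensor-power theorem of \cite[Section 2]{OAI}.

\begin{fact}[\cite{OAI}]\label{fact:network}
Let $h=10^6$, $w=2^{71}$ and $s=wh-6871402692000000$, and put $\theta=\log_h(s/w)$, which lies in $(0.99,1)$. For every $f\ge1$, the map $C^{\otimes hf}$ can be applied to $hf$ address bits of each of $w$ arbitrary complex arrays by a number of steps that does not depend on $f$. Of these steps, $s$ apply $C^{\otimes f}$ to $f$ address bits of one array. Each other step is an address permutation computable in linear time, or a fixed linear map with coefficients in $\frac12\mathbb Z$ applied pointwise across the arrays. Recursing on batches of $w$ fibers, and applying $O(1)$ leftover factors $C$ directly in each call, computes $C^{\otimes b}$ in $O(2^b(b+1)^\theta)$ operations.
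\end{fact}

This proves the proposition in the exact model, with $\widetilde U=U$. We turn to the word model.

\subsection{Conditioning}
Pad the input with $w-1$ zero arrays and unroll the recursion, running the batches of each recursive step in parallel. The recursion has depth $O(\log b)$. This expresses the computation as a product of $D=b^{O(1)}$ {\it layers} acting on $wB$ numbers. A layer is a permutation, or a family of fixed maps of bounded size on disjoint entries with coefficients in $\frac12\mathbb Z[\mathrm i]$. The layers together touch $O(Bb^\theta)$ entries.

Any product of consecutive layers splits into $O(1)$ complete steps at each depth of the recursion. A complete step has operator norm $O(1)$, because completed recursive calls are unitary. Hence every such product has norm at most $A$, for some $A=b^{O(1)}$ with $A\ge1$.

\subsection{Rounding}
Let $u\ne0$ be the vector of samples of one observation set; the zero vector needs no work. Choose a power of two $\Delta$ with
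\[
\frac12\cdot\frac{\eta\|u\|_2}{A\sqrt{(D+1)B}}<\Delta\le\frac{\eta\|u\|_2}{A\sqrt{(D+1)B}} .
\]
Round each entry of $u/\Delta$ at random to an adjacent integer, without bias. After each layer, round real and imaginary parts from $\frac12\mathbb Z$ to $\mathbb Z$ in the same way, using independent fair bits.

Given the past, the errors of one round are independent, have mean zero, and have modulus at most $1$. Errors of different rounds are therefore uncorrelated. Each round is followed by a linear map of norm at most $A$. So every output has mean-square error at most $(D+1)A^2$. We multiply by $\Delta$, undo the reduction to $C^{\otimes b}$, which scales by $1/\sqrt B$, and take real parts. This gives, for every bin,
\[
\E\big[(\widetilde U[j,i]-U[j,i])^2\mid u\big]\le\frac{(D+1)A^2\Delta^2}{B}\le\frac{\eta^2\|u\|_2^2}{B^2}.
\]
For uniform $d$ each sample position is uniform, so $\E\|u\|_2^2=B\|X\|_2^2$. The mean-square error is thus at most $\eta^2\|X\|_2^2/B\le K\mu^2/B\le\eps\mu^2$.

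\subsection{Packing}
For every outcome of the rounding, each intermediate state has squared norm at most
\[
A^2\big(\|u\|_2/\Delta+(D+1)\sqrt{wB}\big)^2\le Bb^{O(1)}/\eta^2 .
\]
So there is a threshold $\Theta=b^{O(1)}/\eta$ such that, summed over all layers, at most $B/b^2$ entries exceed $\Theta$ in modulus. Let $q=\lceil\log\Theta\rceil+O(1)$, and process $J=\min\{b,\lceil n/q\rceil\}$ observation sets together.

The $J$ values at a common address form a group. If all of them are at most $\Theta$, store the group in $O(1)$ words with $q$-bit fields. Otherwise store a pointer to $J$ separate $O(n)$-bit numbers. A permutation moves a group in time $O(1)$. On packed groups, one of the fixed maps, its rounding, and the test against $\Theta$ take $O(1)$ word operations. (To round $y\in\frac12\mathbb Z$, add a random bit to $2y$ and shift. The test may be made on real and imaginary parts separately.)

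If an input or output of the map is large, handle the $J$ values separately, in time $O(J)$. This happens $O(JB/b^2)$ times, at a total cost of $O(J^2B/b^2)=O(B)$. The storage format does not affect the values, so the $J$ transforms remain independent.

Including input and output, $J$ transforms take time $O(JB+Bb^\theta)$. Since $R\ge n\ge J$, the total time is
\[
O\big(RB(1+b^\theta/J)\big)=O\big(RB(1+b^\theta q/n)\big).
\]
Finally, $q=O(\log b+\log(1/\eta))$ and $b^\theta\log b=O(b)=O(n)$, so the time is $O(\kappa RK)$. With the classic algorithm, the same proof applies with $D=b$, $A=1$, and $b$ in place of $b^\theta$. \qed

\section{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:spright}}\label{app:lower}

\subsection{Proof of Theorem \ref{thm:lower}}
This is the usual channel-capacity argument. We may assume that $N$ is large. The guarantee becomes stronger as $K$ grows, so it suffices to prove $M=\Omega(Kn)$ for $K\le N/(4\ln N)$.

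Let $k$ be uniform, and put $x[m]=(-1)^{\ip km}\zeta[m]$, where the $\zeta[m]$ are independent signs with mean $8/\sqrt K$. Then $\|X\|_2=1$ and $\mu\le\sqrt{2/K}$. By Hoeffding's inequality, except with probability $2/N$, we have $X[k]\ge7/\sqrt K$ and $|X[k']|\le1/\sqrt K$ for all $k'\ne k$. In that case \eqref{eq:goal} makes $k$ the position of the largest entry of $\widehat X$. So $k$ is identified with probability at least $1/2$, and Fano's inequality requires the samples to carry at least $n/2-1$ bits of information about $k$.

Given $k$ and the earlier answers, a new sample is a sign with bias $8/\sqrt K$. Its entropy is at least $1-64/K$ bits, so it carries at most $64/K$ bits about $k$. Hence $M\ge K(n/2-1)/64$. \qed

\subsection{Proof of Corollary \ref{cor:spright}}
The signal that is read has spectrum $X'=X+Z+Z'$. Here $Z$ has i.i.d.\ $\mathcal N(0,\sigma^2/N)$ entries, and $Z'$ comes from quantization, with $\|Z'\|_\infty\le\|Z'\|_2\le\rho/16$. Except with probability $O(1/N)$,
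\[
\|Z\|_2\le2\sigma\qquad\text{and}\qquad\|Z\|_\infty\le2\sigma\sqrt{\ln N/N}=o(\rho).
\]
Then $\|X'\|_2^2\le C_0K\rho^2$ for a constant $C_0$ that depends on the SNR. In units of $\rho/8$, the samples are $O(n)$-bit integers.

Run the SO algorithm with $\eta=1$ and sparsity $\lceil128C_0K\rceil$. Then $\kappa=1$ and $\mu\le\rho/8$. On success, $\|\widehat X-X\|_\infty\le\rho/8+\rho/16+o(\rho)<\rho/2$. Rounding each entry of $\widehat X$ to the nearest of $0,\pm\rho$ gives $X$. \qed

\end{document}
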